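# The Complexity of Path Queries Under Sticky Existential Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that entailment of unions of conjunctive two-way regular path queries under sticky existential rules is decidable. It is NL-complete in data complexity and ExpTime-complete in combined complexity. Decidability was previously known only for single path queries, and without a complexity bound. Our method also gives tight bounds for weakly-sticky rules. In contrast, the problem becomes undecidable once paths may test for the existence of an outgoing edge.

## 1 Introduction

Ontologies allow a query over incomplete data to return answers that follow from background knowledge. A standard language for such knowledge is that of *existential rules*. Query entailment is undecidable for arbitrary rules, and two of the main restrictions that restore decidability without forbidding infinite derivations are *guardedness* and *stickiness* [Calì et al., 2012]. Guarded rules have tree-like models. Sticky rules can build Cartesian products, but a value on which a rule has joined can never be dropped afterwards. For graph-shaped data, the usual query languages are two-way regular path queries (2RPQs) and unions of their conjunctions (UC2RPQs). Their complexity is known for lightweight description logics [Bienvenu et al., 2015] and for linear and guarded rules [Baget et al., 2017; 2026]. These results all rely on tree-like models.

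Much less is known for sticky rules. Compiling a path query into rules destroys stickiness, and first-order rewritable rules in general do not tolerate even one transitivity rule [Baget et al., 2015]. The closest result is due to Ostropolski-Nalewaja and Rudolph [2024]. They proved that entailment of a *single* regular path query is decidable for sticky rules, although it is undecidable for first-order rewritable rules in general. Their proof combines two semi-decision procedures and gives no upper bound. To our knowledge, two questions have remained open. Are *conjunctive* path queries decidable under sticky rules? And what is the complexity, even for a single path?

### 1.1 Our Results and an Overview of the Proof

We answer both questions. Every entry below is a completeness result, and the middle column refers to rules with one head atom.

| Sticky rules | Data | Combined, bounded arity | Combined |
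|---|---|---|---|
| 2RPQs | NL | PTime | ExpTime |
| UC2RPQs | NL | PSpace | ExpTime |

We start from the idea with which Bednarczyk [2024] determined the data complexity of $\mathcal{ZOIQ}$ over quasi-forests. He separates the named part of a model, the *clearing*, from its anonymous part, and cuts every path at the named elements. What the anonymous part can contribute is computed from the ontology alone and recorded in small decorations. The pieces of a path then become shortcuts, which a guided automaton follows inside the clearing.

In his setting the anonymous part is a forest, and an existing tree-automata algorithm handles it. The sticky chase is not a forest, so we need two further steps. First, we show that the atoms holding among a few elements depend only on the database and on the atoms that *created* these elements, with all other anonymous arguments blanked out (Sections 3 and 4). Second, we cut paths at anonymous elements too, always at the oldest element not yet treated, as if it had just joined the clearing (Section 5). A piece of a path has two ends however often it is cut, so only a few elements need a decoration at any time. This gives the algorithms of Sections 6 and 7. Section 8 shows that existential tests make the problem undecidable, and Section 9 treats weakly-sticky rules.

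Some other ingredients have precedents. Tracking the atoms that create nulls, while ignoring values that are never joined, goes back to the treatment of conjunctive queries by Calì et al. [2012]. Tables of path fragments through the anonymous part are used for tree-like models by Bienvenu et al. [2015] and Baget et al. [2017].

## 2 Preliminaries

**Rules.** *Terms* are constants, variables and nulls. A *database* $D$ is a finite set of atoms over constants. A *rule* has the form $\mathit{body}\to\exists\bar z\,\mathit{head}$, where both sides are conjunctions of atoms over variables and constants. Its *frontier* consists of the variables shared by the two sides. A *join variable* is one that occurs at least twice in the body. Models are first-order structures, possibly infinite, and distinct constants may denote the same element.

**Definition 1.** A *selection* for a finite rule set $\Sigma$ picks some body variables in every rule, so that the following holds for every selected variable $x$ of a rule and every head atom $\alpha$ of that rule:

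- $x$ occurs in $\alpha$, and
- every body atom in $\Sigma$ with the predicate of $\alpha$ has a selected variable or a constant at one of the positions where $\alpha$ has $x$.

We call $\Sigma$ *sticky* if some selection contains all join variables. ◀

The variables left unmarked by the marking procedure of Calì et al. [2012] form a selection. Hence rule sets that are sticky in their sense satisfy Definition 1.

**Normal form.** The *width* $w$ is the maximum of $2$, the arities of the predicates, and the numbers of variables in rule heads. For rules with one head atom, bounded width means bounded arity.

A rule is *normal* if it has one head atom and at most one existential variable, which occurs exactly once. A rule $\mathit{body}\to\exists z_1\dots z_m\,(\alpha_1\wedge\dots\wedge\alpha_l)$ with frontier $\bar x$ can be replaced by the normal rules

$$\mathit{body}\to P_0(\bar x),\qquad P_{i-1}(\bar x,z_1,\dots,z_{i-1})\to\exists z_i\,P_i(\bar x,z_1,\dots,z_i),\qquad P_m(\bar x,\bar z)\to\alpha_j,$$

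for $1\le i\le m$ and $1\le j\le l$, with fresh predicates $P_i$. In each new rule we select the variables selected in the old one. This takes polynomial time and preserves stickiness, the width, and entailment over the old predicates. In Sections 3–7, $\Sigma$ is sticky and normal.

**Automata.** Our automata are nondeterministic and read the letters $R$ and $R^-$ (for binary $R$), $A?$ (for unary $A$), and $\varepsilon$. In a set of atoms $I$, these letters lead from $d$ to $e$ if, respectively:

- $R(d,e)\in I$;
- $R(e,d)\in I$;
- $d=e$ and $A(d)\in I$;
- $d=e$.

A *run* of length $m\geq0$ is a sequence of *configurations* $(d_0,p_0),\dots,(d_m,p_m)$ such that, for each $i\ge1$, some transition from state $p_{i-1}$ to state $p_i$ carries a letter leading from $d_{i-1}$ to $d_i$. We regard these transitions as part of the run. Configurations other than the first and the last are *inner*.

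**Queries.** A *C2RPQ* $q$ is a finite set of *relational atoms*, of any arity, and *path atoms* $\mathcal A_{p,p'}(s,s')$. Here $p$ and $p'$ are states of an automaton $\mathcal A$, which we may take to be the same for all atoms of $q$. Arguments are constants or existentially quantified variables. A *2RPQ* is a single path atom, and a *UC2RPQ* is a disjunction of C2RPQs.

A *match* in $I$ consists of an assignment $\eta$ of the variables that makes all relational atoms true, and a run from $(\eta(s),p)$ to $(\eta(s'),p')$ for every path atom. The match *uses* the images of the relational atoms and the atoms read by its runs.

**Problems.** We write $(D,\Sigma)\models q$ if $q$ has a match in every model of $D$ and $\Sigma$. For *combined complexity* the input is $(D,\Sigma,q)$. For *data complexity* it is $D$ alone. Queries with answer variables reduce to this setting by marking the candidate answer with fresh unary predicates. Throughout, $C_0$ is the set of constants in $\Sigma$ and $q$, with one constant added if that set is empty.

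**The chase.** A *trigger* is a rule with a homomorphism $g$ from its body to the atoms built so far. Starting from $D$, we apply every trigger once, one at a time and in a fair order. An application adds the image of the head, with a fresh null for the existential variable, unless this atom is already present.

Let $\mathcal I$ be the result, with all constants and all created nulls as its domain. It is a model of $D$ and $\Sigma$ that maps homomorphically into every model [Fagin et al., 2005; Calì et al., 2012]. Homomorphisms preserve matches, so $(D,\Sigma)\models q$ iff $q$ has a match in $\mathcal I$. In particular, a union is entailed iff one of its disjuncts is. From now on $q$ is a C2RPQ, and $k\geq1$ is its number of atoms.

A match is *tidy* if each of its elements belongs to $C_0$, is an argument of the query, or occurs in a used atom. Any other element takes part only in $\varepsilon$-steps and empty runs. Replacing such elements by a member of $C_0$ makes a match tidy.

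**Example 1.** Let $D=\{N(a)\}$ and take the rules

$$N(x)\to\exists y\,S(x,y),\qquad S(x,y)\to N(y),\qquad N(x)\wedge N(y)\to\exists z\,P(x,y,z),$$
$$P(x,y,z)\to L(x,z),\qquad P(x,y,z)\to R(z,y).$$

They have no join variables, so they are sticky. The chase contains an infinite $S$-chain $a,n_1,n_2,\dots$, and any two members of the chain are linked by their own path labelled $LR$. Hence its treewidth is infinite. ◀

## 3 Joins in the Sticky Chase

Every atom of $\mathcal I\setminus D$ was created by exactly one trigger. The images of the body atoms of that trigger are its *parents*. The atom created together with a null $z$ is denoted $\mathrm{birth}(z)$.

A null is *older* than the nulls created after it, and constants are older than all nulls. Thus $z$ occurs exactly once in $\mathrm{birth}(z)$, and all other arguments of that atom are older than $z$.

**Definition 2.** For $\alpha\in D$, let $J(\alpha)=\emptyset$. If $\alpha$ was created by the trigger $(\rho,g)$, then $J(\alpha)$ consists of the terms $g(x)$ for the join variables $x$ of $\rho$, and of all members of $J(\alpha')$ for the parents $\alpha'$ of $\alpha$. ◀

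So $J(\alpha)$ collects the terms joined anywhere in the derivation of $\alpha$. The first item below is the familiar property that gives sticky rules their name.

**Lemma 1.** Let $\alpha\in\mathcal I$.

1. Every term of $J(\alpha)$ occurs in $\alpha$ or belongs to $C_0$.
2. If a null $z$ occurs in $\alpha$, then $J(\mathrm{birth}(z))\subseteq J(\alpha)$. Moreover, all terms of $J(\mathrm{birth}(z))$ are older than $z$. ◀

*Proof.* (1) Let $\alpha$ be created by $(\rho,g)$. We show, by induction on the time of creation, that each $t\in J(\alpha)\setminus C_0$ equals $g(x)$ for a selected variable $x$. This suffices, since selected variables occur in the head.

The claim is clear if $t$ is the image of a join variable. Otherwise $t\in J(\alpha')$ for a parent $\alpha'=g(\beta)$, where $\beta$ is a body atom of $\rho$. By induction, $\alpha'$ was created by some $(\rho',g')$ with $t=g'(x')$ for a selected $x'$. By Definition 1, at some position where the head of $\rho'$ has $x'$, the atom $\beta$ has a constant or a selected variable $x$. At this position $\alpha'$ has $t$. A constant is excluded because $t\notin C_0$, so $t=g(x)$.

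(2) If $\alpha\ne\mathrm{birth}(z)$, then $z$ occurs in a parent of $\alpha$, and the inclusion follows by induction. All terms of $J(\mathrm{birth}(z))$ occur in atoms that were present before $z$ was created. ∎

## 4 Birth Decorations

We now describe a few elements of the chase while hiding all others.

A *clearing* is any finite set $C\supseteq C_0$ of constants. We fix one for this section and the next. A *pattern over* a set $X$ is an atom whose arguments are members of $X$ or the *blank* $*$. For an atom or pattern $\alpha$, we obtain $\alpha|_X$ by replacing every argument outside $X$ with $*$. We put $D|_C=\{\alpha|_C:\alpha\in D\}$.

*Parameters* are symbols other than constants, variables and $*$. In particular, nulls may serve as parameters.

**Definition 3.** A *decoration* $B$ of a finite set $U$ of parameters assigns to each $u\in U$ a pattern $B(u)$ over $C\cup U$. Its *restriction* to $U'\subseteq U$ assigns $B(u)|_{C\cup U'}$ to each $u\in U'$. If $U$ consists of nulls of $\mathcal I$, its *birth decoration* is given by

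$$B_U(u)=\mathrm{birth}(u)|_{C\cup U}.\qquad ◀$$

The restriction of $B_U$ to $U'$ is $B_{U'}$. We apply rules to patterns as we do to atoms, except that blanks cannot be joined.

**Definition 4.** The *closure* $\mathrm{cl}(B)$ is the least set of patterns that contains $D|_C$ and all $B(u)$, and is closed under the following operation. Take a rule and a map $g$ from its body variables to $C\cup U\cup\{*\}$ that sends no join variable to $*$. If $g$ maps all body atoms into the set, add the image of the head, with $*$ for the existential variable. ◀

Let $\nu$ map $U$ to the domain of $\mathcal I$. A pattern *holds under* $\nu$ if applying $\nu$ and filling each blank separately with some element can produce an atom of $\mathcal I$. A decoration holds under $\nu$ if all its patterns do.

**Lemma 2.** If $B$ holds under $\nu$, then so does every pattern in $\mathrm{cl}(B)$. ◀

*Proof.* The patterns of $D|_C$ hold. Consider one application of the operation, and fill the blanks of each body pattern so that it becomes an atom of $\mathcal I$. A variable sent to $*$ occurs only once in the body, so it receives exactly one value. We obtain a trigger in $\mathcal I$. Its head is satisfied, so the new pattern holds. ∎

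Conversely, the closure of a birth decoration finds every atom whose joins are visible.

**Lemma 3.** Let $U$ be a finite set of nulls and let $\alpha\in\mathcal I$ satisfy $J(\alpha)\subseteq C\cup U$. Then $\alpha|_{C\cup U}\in\mathrm{cl}(B_U)$. ◀

*Proof.* We use induction on the time of creation. If $\alpha\in D$, or $\alpha=\mathrm{birth}(u)$ for some $u\in U$, then the pattern is in the closure from the start.

Otherwise $\alpha$ was created by a trigger $(\rho,g)$ whose fresh null, if any, is outside $U$. Let $g'$ be $g$ with all values outside $C\cup U$ replaced by $*$. Since $J(\alpha)\subseteq C\cup U$, no join variable is sent to $*$, and the induction hypothesis applies to all parents of $\alpha$. The constants of $\rho$ lie in $C$, so $g'$ maps the body of $\rho$ into $\mathrm{cl}(B_U)$. The resulting head pattern is $\alpha|_{C\cup U}$. ∎

**Lemma 4.** The set $\mathrm{cl}(B)$ is computable in time polynomial in $|D|$, $|\Sigma|$, $|B|$ and $(|C|+|U|+1)^w$. ◀

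*Proof.* There are at most $(|C|+|U|+1)^w$ patterns per predicate, which bounds the number of rounds. In each round, try every rule and every assignment of its at most $w$ frontier variables. All join variables are in the frontier. The remaining body variables occur once, so the body atoms can be checked separately. ∎

## 5 Tasks and Their Solvability

A *goal* is a C2RPQ over the automaton $\mathcal A$ whose arguments are variables, parameters or members of $C$. We break goals into smaller ones, and keep decorations only for the parameters that are still mentioned.

**Definition 5.** A *task* is a pair $(B,G)$, where $G$ is a goal, $B$ is a decoration of the parameters of $G$, and one of the following holds:

- $G$ is a single atom without variables (a *ground* task), or
- $G$ is non-empty and each of its atoms contains a variable.

Let $G$ be any goal and let $B$ decorate a superset of its parameters. The *parts* of $(B,G)$ are one ground task for each variable-free atom of $G$, and one task for all remaining atoms together, if there are any. In each part, $B$ is restricted to the parameters of that part. ◀

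**Definition 6.** A *step* on a task $(B,G)$ with parameter set $U$ has two stages.

1. *Choose an element $t$.* Either take $t\in C\cup U$ and put $B'=B$, or take a new parameter $t$ and extend $B$ to $B'$ by $B'(t)=\beta$. Here $\beta$ is any pattern over $C\cup U\cup\{t\}$ in which $t$ occurs exactly once and for which $\beta|_{C\cup U}\in\mathrm{cl}(B)$.
2. *Place it.* Obtain $G'$ from $G$ either by substituting $t$ for a variable, or by replacing a path atom $\mathcal A_{p,p'}(s,s')$ with $\mathcal A_{p,r}(s,t)$ and $\mathcal A_{r,p'}(t,s')$ for some state $r$.

The *subtasks* of the step are the parts of $(B',G')$.

A ground task is *immediate* if its atom is a relational atom in $\mathrm{cl}(B)$, or a path atom witnessed by a run of length at most $1$ in the blank-free part of $\mathrm{cl}(B)$. The *solvable* tasks form the least set that contains all immediate tasks and every task having a step whose subtasks are all solvable.

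A goal $G$ without parameters is *$C$-solvable* if all parts of $(\emptyset,G)$ are solvable. ◀

Solvability is invariant under renaming parameters.

**Example 2.** In Example 1, look for a path labelled $SSLR$ from $a$ to $a$, with $C=\{a\}$.

We first cut at a parameter $u$ decorated with $S(a,u)$, and then at $v$ decorated with $S(u,v)$. The two $S$-pieces are immediate. The remaining task asks for an $LR$-path from $v$ to $a$. It no longer mentions $u$, so its decoration is just $S(*,v)$.

Its closure contains $N(v)$ and $N(a)$, and hence $P(v,a,*)$. We can therefore cut at $z$ decorated with $P(v,a,z)$. Both resulting tasks are immediate. ◀

**Lemma 5.** If $(B,G)$ is solvable and $B$ holds under $\nu$, then $\nu(G)$ has a match in $\mathcal I$. ◀

*Proof.* We use induction on the definition of solvability. Immediate tasks are covered by Lemma 2.

Consider a step whose subtasks are solvable. If it introduces a new parameter $t$, then $\beta|_{C\cup U}$ holds under $\nu$ by Lemma 2. Extend $\nu$ by sending $t$ to the element that fills the blank at the unique position of $t$. In either case $B'$ now holds under $\nu$, and so do its restrictions.

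By induction, the goal of every subtask has a match under $\nu$. The subtasks share no variables, so their matches combine into a match of $\nu(G')$. Undoing the substitution, or concatenating the two runs, gives a match of $\nu(G)$. ∎

For the converse, we follow a match from its oldest element to its youngest. The *places* of a match of $G$ are the variables of $G$ and the inner configurations of its runs, counted with repetitions. Each place has an element of $\mathcal I$ as its *value*.

**Lemma 6.** Let $(B_U,G)$ be a task whose parameter set $U$ consists of nulls of $\mathcal I$, each denoting itself. Suppose that $G$ has a match in $\mathcal I$ such that

- (a) all constants in the atoms it uses belong to $C$, and
- (b) no null that is the value of a place is older than a member of $U$.

Then $(B_U,G)$ is solvable. ◀

*Proof.* We use induction on the number of places. Making the match tidy preserves this number as well as (a) and (b). So we may assume that it is tidy, and then all its constants lie in $C$.

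Suppose there are no places. Then the task is ground, and its atom is relational or has a run of length at most $1$. At most one atom $\alpha$ is used, and its arguments lie in $C\cup U$. Lemma 1(1) gives $J(\alpha)\subseteq C\cup U$, so $\alpha\in\mathrm{cl}(B_U)$ by Lemma 3. Hence the task is immediate.

Otherwise, pick a place whose value $t$ is as old as possible. If $t\in C\cup U$, choose $t$ in the first stage of a step and put $U'=U$.

If $t\notin C\cup U$, then $t$ is a null, and by (b) it is younger than all members of $U$. Put $U'=U\cup\{t\}$. We claim that

$$J(\mathrm{birth}(t))\subseteq C\cup U.$$

By tidiness, $t$ occurs in a used atom $\alpha$. Take $d\in J(\mathrm{birth}(t))\setminus C_0$. By Lemma 1, $d$ occurs in $\alpha$ and is older than $t$. Every argument of $\alpha$ is a constant or parameter of $G$, or the value of a place. No place has a value older than $t$, so $d\in C\cup U$. This proves the claim.

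By Lemma 3, $\mathrm{birth}(t)|_{C\cup U}\in\mathrm{cl}(B_U)$. So the first stage may introduce $t$ with the pattern $\mathrm{birth}(t)|_{C\cup U'}$. As $t$ is younger than each $u\in U$, it does not occur in $\mathrm{birth}(u)$. The extended decoration is therefore exactly $B_{U'}$.

In both cases we continue with $B_{U'}$. If the chosen place is a variable, substitute $t$ for it. If it is an inner configuration $(t,r)$, cut the corresponding path atom at $t$ with the state $r$.

Each subtask carries a birth decoration and inherits a match with fewer places. This match satisfies (a). It also satisfies (b), because no place has a value older than $t$. By induction, all subtasks are solvable. ∎

Applying Lemmas 5 and 6 to the parts of $(\emptyset,G)$ gives the following.

**Corollary 1.** Let $G$ be a goal without parameters.

1. If $G$ is $C$-solvable, then $(D,\Sigma)\models G$.
2. If $G$ has a match in $\mathcal I$ whose used atoms contain no constant outside $C$, then $G$ is $C$-solvable.

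Moreover, $C$-solvability depends on $D$ only through $D|_C$. ◀

## 6 Deciding Entailment of Path Queries

For the combined complexity we put all constants of the input into the clearing.

The *weight* of a goal is its number of relational atoms plus the number of occurrences of variables in its path atoms. The weight of $q$ is at most $2k$. Neither taking a step nor passing to a part increases the weight.

> **Procedure 1: Entailment Under Sticky Rules**
>
> **Input:** a database $D$, a sticky rule set $\Sigma$, and a C2RPQ $q$ with $k$ atoms.
>
> 1. Make $\Sigma$ normal. Let $C$ consist of $C_0$ and the constants of $D$.
> 2. List all tasks of weight at most $2k$ over the predicates of the input and the variables of $q$, up to renaming parameters.
> 3. Mark the immediate tasks. While possible, mark a task that has a step all of whose subtasks are marked.
> 4. Return **True** iff all parts of $(\emptyset,q)$ are marked.

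**Lemma 7.** Procedure 1 returns **True** iff $(D,\Sigma)\models q$. On inputs of size $n$ and width $w$, it runs in time $n^{O(kw^2)}$. ◀

*Proof.* The listed tasks are closed under subtasks, so exactly the solvable ones get marked. Correctness follows from Corollary 1, since every constant in an atom of $\mathcal I$ lies in $C$.

In a non-ground task every atom contributes to the weight. A listed task therefore has at most $2k$ atoms and $2kw$ parameters, which we can draw from a fixed pool. It is described by $O(kw)$ atoms and patterns, with $n^{O(w)}$ choices for each. This gives $n^{O(kw^2)}$ tasks. Each task has $n^{O(w)}$ steps, and its closure is computable in time $n^{O(w)}$ by Lemma 4. ∎

**Theorem 1.** In combined complexity, entailment under sticky rules is ExpTime-complete, both for UC2RPQs and for 2RPQs. For bounded width, it is PSpace-complete for UC2RPQs and PTime-complete for 2RPQs. ◀

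*Proof.* *Upper bounds.* Lemma 7 gives the ExpTime and PTime bounds.

For the PSpace bound, note that there are only $n^{O(w^2)}$ ground tasks and that their subtasks are ground. For bounded $w$, the solvable ground tasks can thus be tabulated in polynomial time. Both $(\emptyset,q)$ and the result of any step have at most one non-ground part. We store that one task, guess steps on it, and look up all ground parts in the table. We accept when no non-ground task remains. This takes nondeterministic polynomial space, and Savitch's theorem applies.

*Lower bounds.* These use standard reductions.

For PTime, encode Horn clauses by rules $A(x)\wedge A'(x)\to A''(x)$ over a single constant $a$. Add $A(x)\to E(x,x)$ for the target proposition $A$, and ask for $E(a,a)$. Selecting $x$ everywhere shows stickiness.

For PSpace, the rules $A(x)\to\exists y\,R_i(x,y)$ and $R_i(x,y)\to A(y)$, for $i\in\{0,1\}$, build the full binary tree from $A(a)$. A conjunction of one-way path atoms from $a$ to a common variable expresses that the given automata accept a common word. This is PSpace-hard [Kozen, 1977].

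For ExpTime we use, like Calì et al. [2012], rules that keep all their variables. Take an alternating polynomial-space machine with binary branching and a unique final accepting configuration. Encode configurations as bit strings, cell by cell, with the state stored in the scanned cell. The database asserts $\mathit{Acc}$ of the final configuration. Each universal move, at each head position, gives a rule

$$\mathit{Acc}(\bar x,\bar b_1,\bar y)\wedge \mathit{Acc}(\bar x,\bar b_2,\bar y)\to \mathit{Acc}(\bar x,\bar b,\bar y),$$

where the constant strings $\bar b$ and $\bar b_1,\bar b_2$ describe the cells around the head before and after the move. Existential moves give such rules with one body atom. A last, variable-free rule derives $E(0,1)$ from $\mathit{Acc}$ of the initial configuration. Selecting all variables shows stickiness, and $E(0,1)$ is entailed iff the machine accepts. ∎

## 7 Shortcuts and Data Complexity

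Fix $\Sigma$ and $q$. Lemma 7 already gives polynomial time. To reach NL, we use many small clearings instead of one large one.

**Definition 7.** For states $p,p'$, the *shortcut* relation $\mathit{sc}_{p,p'}$ consists of the pairs $(a,b)$ of constants from $D$ or $C_0$ for which $\mathcal A_{p,p'}(a,b)$ is $(C_0\cup\{a,b\})$-solvable. The *guided automaton* has the states of $\mathcal A$ and all transitions $(p,\mathit{sc}_{p,p'},p')$.

An *outline* of $q$ arises by replacing some path atoms $\mathcal A_{p,p'}(s,s')$ with two atoms $\mathcal A_{p,r}(s,a)$ and $\mathcal A_{r',p'}(b,s')$, where $r,r'$ are states and $a,b$ are constants from $D$ or $C_0$. Each replacement leaves a *gap* from $(a,r)$ to $(b,r')$. ◀

**Lemma 8.** We have $(D,\Sigma)\models q$ iff there are an outline $q^\circ$ and a clearing $C$ containing its constants, with $C\setminus C_0$ consisting of at most $(w+2)k$ constants of $D$, such that

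1. $q^\circ$ is $C$-solvable, and
2. for every gap, the guided automaton has a run over the shortcuts from the start of the gap to its end. ◀

*Proof.* Suppose both conditions hold. By Corollary 1(1), $q^\circ$ has a match in $\mathcal I$, and every shortcut stands for a run of $\mathcal A$ in $\mathcal I$. Filling the gaps with these runs gives a match of $q$.

Conversely, take a tidy match of $q$ in $\mathcal I$. For every run that visits a constant, remove the section between its first and last configurations at constants. This yields an outline $q^\circ$ and a match of it. Every constant of this match belongs to $C_0$, is one of at most $2k$ ends of gaps, or is the value of one of at most $wk$ variables. Let $C$ consist of $C_0$ and these constants. Corollary 1(2) gives condition 1.

Now cut each removed section at all its configurations at constants. A resulting piece, from $(a,p)$ to $(b,p')$, visits no constant other than $a$ and $b$. By Corollary 1(2), $(a,b)\in\mathit{sc}_{p,p'}$. This gives condition 2. ∎

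**Theorem 2.** In data complexity, entailment of UC2RPQs, and of 2RPQs, under sticky rules is NL-complete. ◀

*Proof.* Hardness holds without rules, by graph reachability.

For membership, ignore the atoms of $D$ whose predicates occur in neither $\Sigma$ nor $q$. The clearings in Definition 7 and Lemma 8 have bounded size. Up to renaming $C\setminus C_0$, there are thus only boundedly many sets $D|_C$ and relevant goals. Their solvability can be tabulated from $\Sigma$ and $q$ alone.

Given $C$, one scan of $D$ determines $D|_C$ in logarithmic space. We guess $q^\circ$ and $C$, and look up condition 1 of Lemma 8. We then guess the runs of condition 2, one shortcut at a time. ∎

The same table compiles the rules away.

**Corollary 2.** From $\Sigma$ and $q$ one can compute binary views, defined by unions of conjunctive queries with equality, and a UC2RPQ $q'$ with the following property. For every $D$, we have $(D,\Sigma)\models q$ iff $q'$ holds in $D$ extended by the views. Here variables range over $C_0$ and the constants of $D$. ◀

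*Proof.* Consider a positive table entry, consisting of a set $\Pi$ of patterns over $C_0\cup\{\bar c\}$ and a goal $G(\bar c)$. Read $\Pi$ as a conjunctive query $\varphi_\Pi(\bar c)$, with a separate existential variable for each blank. By Corollary 1(1), $\Pi$ with fresh constants for its blanks entails $G(\bar c)$ under $\Sigma$. So $(D,\Sigma)\models G(\bar a)$ whenever $\varphi_\Pi(\bar a)$ holds in $D$.

Define the view for $\mathit{sc}_{p,p'}$ as the union of the queries $\varphi_\Pi$ of its positive entries. Equalities express that the two ends coincide or belong to $C_0$. The view contains all shortcuts, and each of its pairs stands for a run in $\mathcal I$.

For each positive entry of an outline, give $q'$ a disjunct consisting of $\varphi_\Pi$ and one path atom of the guided automaton per gap. The first paragraph shows that $q'$ is sound, and Lemma 8 shows that it is complete. ∎

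## 8 Path Expressions With Existential Tests

The automata of $\mathcal{ZOIQ}$ may test complex concepts along a path. The simplest such test is the letter $\langle R\rangle$, which leads from $d$ to $d$ if $R(d,e)$ holds for some $e$. With these tests, a piece of a path can depend on unboundedly many older elements, and our method no longer applies.

This limitation is unavoidable. Ostropolski-Nalewaja and Rudolph [2024] proved undecidability for paths through atoms of higher arity. The next theorem is in the same spirit, but its queries use only binary predicates.

**Theorem 3.** There are a database and a sticky rule set for which entailment of a single one-way path atom with tests $\langle R\rangle$ is undecidable. ◀

*Proof.* Let $D=\{N(0),O_0(0,0),P(0,0,c)\}$. The rules

$$N(x)\to\exists y\,O_+(x,y),\quad O_+(x,y)\to N(y),\quad O_+(x,y)\to O_-(y,x),\quad N(x)\to O_=(x,x)$$

build a copy of $\mathbb N$. On it, $O_+$, $O_-$, $O_0$ and $O_=$ describe increment, decrement, zero test and no change. For all $o,o'\in\{+,-,0,=\}$, add

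$$\begin{aligned}
P(x,y,t)\wedge O_o(x_1,x_2)\wedge O_{o'}(y_1,y_2)&\to\exists t'\,Q_{oo'}(x,x_1,x_2,y,y_1,y_2,t,t'),\\
Q_{oo'}(x,x_1,x_2,y,y_1,y_2,t,t')&\to P(x_2,y_2,t'),\\
Q_{oo'}(x,x_1,x_2,y,y_1,y_2,t,t')&\to E_{oo'}(t,t'),\\
Q_{oo'}(x,x,x_2,y,y_1,y_2,t,t')&\to L_1(t',x),\\
Q_{oo'}(x,x_1,x_2,y,y,y_2,t,t')&\to L_2(t',y).
\end{aligned}$$

The only join variables are $x$ in the fourth rule and $y$ in the fifth. They form a selection, since $L_1$ and $L_2$ occur in no body.

Let $t$ be $c$ or a null created by the first of these five rules. The chase contains exactly one atom of the form $P(i,j,t)$. The element $t$ has one $E_{oo'}$-successor $t'$ for each choice of $(i_1,i_2)\in O_o$ and $(j_1,j_2)\in O_{o'}$, and this successor satisfies $P(i_2,j_2,t')$. It passes $\langle L_1\rangle$ iff $i=i_1$, and $\langle L_2\rangle$ iff $j=j_1$. So reading $E_{oo'}\langle L_1\rangle\langle L_2\rangle$ performs exactly the operations $o$ and $o'$ on the counter values $i$ and $j$.

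Given a two-counter machine, label each transition of its control graph with the corresponding word. Ask for a run from $c$ in the initial state to some element in the halting state. Homomorphisms preserve the new tests, so this query is entailed iff it holds in the chase, that is, iff the machine halts. Halting is undecidable [Minsky, 1967]. ∎

## 9 Application: Weakly-Sticky Rules

Weakly-sticky rules [Calì et al., 2012] generalise both sticky and weakly acyclic rules, and so include Datalog. We handle them by adding a bounded initial segment of the anonymous part to the clearing. The reduction is a form of partial grounding, which Milani et al. [2016] used for conjunctive queries. It gives tight bounds here because the exponent in Lemma 7 does not depend on the number of rules or constants.

The *dependency graph* of $\Sigma$ [Fagin et al., 2005] has the positions of the predicates of $\Sigma$ as nodes. From every body position of a frontier variable $x$ of a rule, there is an ordinary edge to each head position of $x$, and a *special* edge to each head position of an existential variable of that rule. The *rank* of a position is the supremum of the numbers of special edges on paths ending there. A finite rank is at most the number $m$ of positions.

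**Definition 8.** A body variable is *finite* if it occurs at some body position of finite rank. A rule set is *weakly-sticky* if some selection contains all join variables that are not finite. ◀

**Lemma 9.** Given $D$ and a weakly-sticky $\Sigma$, one can compute a sticky $\Sigma'$ of no greater width such that $(D,\Sigma)$ and $(D,\Sigma')$ entail the same UC2RPQs not mentioning newly introduced constants. This takes doubly exponential time, and polynomial time if $\Sigma$ is fixed. ◀

*Proof.* For each existential variable $z$ of each rule, take a function symbol $f_z$ whose arguments are the frontier variables. Regard the ground terms built from these symbols and the constants of $D$ and $\Sigma$ as constants. Let $H$ be the set of those of depth at most $m$, where constants and nullary symbols have depth $0$. The size of $H$ is at most doubly exponential, and polynomial for fixed $\Sigma$.

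For each rule and each map $\theta$ from its finite variables to $H$, put the instance of the rule under $\theta$ into $\Sigma'$. If all frontier variables $\bar x$ are finite, also replace each existential variable $z$ by the constant $f_z(\theta(\bar x))$. The surviving selected variables form a selection, since the others have become constants. This selection contains all surviving join variables, so $\Sigma'$ is sticky.

Every model of $(D,\Sigma)$ expands to a model of $(D,\Sigma')$: choose Skolem functions and evaluate the new constants accordingly. It remains to show that the chase of $(D,\Sigma')$ is a model of $\Sigma$.

We claim that in this chase, a position of finite rank $r$ holds only members of $H$ of depth at most $r$. This is true of $D$. Consider a head position of rank $r$ in a later rule application, and what the original rule has at that position.

- A constant has depth $0$.
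- The value of a frontier variable comes from a body position of rank at most $r$, so the induction hypothesis applies.
- For an existential variable $z$, all frontier variables occur at body positions of rank below $r$. They are therefore finite, and by induction their values have depth below $r$. Hence $z$ was replaced by a member of $H$ of depth at most $r$.

By the claim, every homomorphism from the body of a rule of $\Sigma$ into this chase maps the finite variables into $H$. It therefore triggers an instance in $\Sigma'$, whose head satisfies the original rule. ∎

**Theorem 4.** Entailment of UC2RPQs under weakly-sticky rules is PTime-complete in data complexity and 2ExpTime-complete in combined complexity. ◀

*Proof.* Run Procedure 1 on $D$, $\Sigma'$ and each disjunct of the query. It takes time $n^{O(kw^2)}$, where $k$ and $w$ are bounded by the size of the original rules and query. By Lemma 9, $n$ is at most doubly exponential, and polynomial when $\Sigma$ and the query are fixed. Both lower bounds hold already for conjunctive queries [Calì et al., 2012]. ∎

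## References

[Baget et al., 2015] J.-F. Baget, M. Bienvenu, M.-L. Mugnier, and S. Rocher. Combining existential rules and transitivity: Next steps. In *IJCAI*, 2015.

[Baget et al., 2017] J.-F. Baget, M. Bienvenu, M.-L. Mugnier, and M. Thomazo. Answering conjunctive regular path queries over guarded existential rules. In *IJCAI*, 2017.

[Baget et al., 2026] J.-F. Baget, M. Bienvenu, M.-L. Mugnier, et al. Answering path queries under linear and guarded existential rules. arXiv:2607.22636, 2026.

[Bednarczyk, 2024] B. Bednarczyk. Data complexity in expressive description logics with path expressions. In *IJCAI*, 2024. arXiv:2406.07095.

[Bienvenu et al., 2015] M. Bienvenu, M. Ortiz, and M. Šimkus. Regular path queries in lightweight description logics: Complexity and algorithms. *J. Artif. Intell. Res.*, 53, 2015.

[Calì et al., 2012] A. Calì, G. Gottlob, and A. Pieris. Towards more expressive ontology languages: The query answering problem. *Artif. Intell.*, 193, 2012.

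[Fagin et al., 2005] R. Fagin, P. G. Kolaitis, R. J. Miller, and L. Popa. Data exchange: Semantics and query answering. *Theor. Comput. Sci.*, 336(1), 2005.

[Kozen, 1977] D. Kozen. Lower bounds for natural proof systems. In *FOCS*, 1977.

[Milani et al., 2016] M. Milani, A. Calì, and L. Bertossi. A hybrid approach to query answering under expressive Datalog±. In *RR*, 2016.

[Minsky, 1967] M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[Ostropolski-Nalewaja and Rudolph, 2024] P. Ostropolski-Nalewaja and S. Rudolph. The sticky path to expressive querying: Decidability of navigational queries under existential rules. In *KR*, 2024.
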